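\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ca}{\mathrm{Cap}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\title{The Upper Tail of the Capacity of the Random Walk Range in Dimension Four and its Reduction to Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

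\begin{abstract}
We find the upper tail of the capacity of the range of the $n$-step simple random walk on $\Z^4$, for deviations of every size between the standard deviation and $n$:
\[
-\log\P\big(\ca(\cS[1,n])\ge y\big)\sim c_+\,y\,e^{-\pi^2n/(8y)}.
\]
The constant comes from the free energy of Brownian motion with Coulomb self-repulsion. We also explain why this capacity resembles the volume of a planar range. Up to an error smaller than its standard deviation, it equals $\pi/4$ times the average area of the two dimensional projections of a Wiener sausage that follows the walk. This average has the same upper tail.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the probability that the range of a random walk in $\Z^4$ has an unusually large capacity. Let $(\cS_k)_{k\ge0}$ be the simple random walk on $\Z^d$, $d\ge3$, with Green's function $G_D$, and let $\tau_A$ be the first time $k\ge1$ with $\cS_k\in A$. The equilibrium measure and the capacity of a finite set $A$ are
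\[
e_A(x)=\P^x(\tau_A=\infty)\mathbf 1_A(x),\qquad \ca(A)=\sum_xe_A(x).
\]
We write $\cS[1,n]=\{\cS_1,\dots,\cS_n\}$.

Jain and Orey \cite{JO} showed that $\ca(\cS[1,n])$ grows linearly exactly when $d\ge5$. Its limit law was found by Chang \cite{Ch} for $d=3$, by Schapira \cite{Sch} for $d=5$, and by Asselah, Schapira and Sousi \cite{ASS1} for $d\ge6$. Dimension four is critical. In this dimension \cite[Corollary 1.4]{ASS2} gives
\begin{equation}\label{lln}
\E\,\ca(\cS[1,n])\sim\frac{\pi^2}{8}\frac{n}{\log n}.
\end{equation}
The same paper shows that the fluctuations have order $n/(\log n)^2$. Their limit is a negative multiple of the renormalized Coulomb energy of a four dimensional Brownian motion $\omega$, formally
\begin{equation}\label{zeta}
\zeta=\int_0^1\!\!\int_0^1\frac{ds\,du}{|\omega_s-\omega_u|^2}-\E\int_0^1\!\!\int_0^1\frac{ds\,du}{|\omega_s-\omega_u|^2}.
\end{equation}

Dembo and Okada \cite{DO} proved laws of the iterated logarithm. The upper one reads
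\begin{equation}\label{DOlil}
\limsup_{n\to\infty}\frac{\Xi_n}{\log\log\log n}=1,\qquad
\Xi_n:=\frac{8(\log n)^2}{\pi^2n}\big(\ca(\cS[1,n])-\E\,\ca(\cS[1,n])\big).
\end{equation}
Adhikari and Okada \cite{AO} then determined the lower tail at speeds $O(\log\log n)$. Their rate is expressed through the best constant in the generalized Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\iint_{(\R^4)^2}\frac{g^2(x)g^2(x')}{2\pi^2|x-x'|^2}\,dx\,dx'\le\tilde\kappa(4,2)^4\,\|g\|_2^2\,\|\nabla g\|_2^2 .
\end{equation}
Adhikari and Park \cite{AP} extended this to speeds $o(\log n/\log\log n)$.

These works leave two questions. The first is the upper tail. For $d\ge5$, Asselah and Schapira \cite{AS} proved a large deviation principle at speed $n$. For the volume of the planar range, the upper tail is studied in \cite{HK,BCR,LV,PV}. For the capacity in $\Z^4$ we know only of the estimates behind \eqref{DOlil}, which do not give the logarithm of the probability to leading order.

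The second question is raised in the introduction of \cite{AO}. The capacity in dimension $d$ behaves, theorem after theorem, like the volume of the range in dimension $d-2$. For example, the limit law of \cite{ASS2} has the same form as Le Gall's \cite{LG1} for the planar range. Adhikari and Okada point out that a mechanism behind this is missing. We answer both questions in dimension four.

\subsection{Main results}

From now on $d=4$. Two constants enter the statement, and their existence is proved below:
\begin{align}
F&=\lim_{\theta\to\infty}\Big(\frac1\theta\log\E e^{-\theta\zeta}-\log\theta\Big),\label{F}\\
c_0&=\lim_{n\to\infty}\Big(\frac{\pi^2n}{8\,\E\,\ca(\cS[1,n])}-\log n+\log\log n\Big).\label{c0}
\end{align}
By Brownian scaling, $F$ is the renormalized free energy per unit time of a Brownian path with the repulsive potential $|x|^{-2}$. Put
\[
\Lambda=e^{-1-F},\qquad c_+=\frac8{\pi^2}e^{c_0}\Lambda .
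\]

\begin{thm}\label{m1}
The limits \eqref{F} and \eqref{c0} exist and are finite. If $y=y_n>0$ satisfies $y/n\to0$ and $ye^{-\pi^2n/(8y)}\to\infty$, then
\[
-\log\P\big(\ca(\cS[1,n])\ge y\big)\sim c_+\,y\,\exp\Big(-\frac{\pi^2n}{8y}\Big).
\]
\end{thm}

The second condition on $y$ says exactly that $y$ exceeds the mean by a diverging number of standard deviations. Substituting \eqref{c0} gives, for moderate deviations,
\begin{equation}\label{moderate}
-\log\P(\Xi_n\ge u_n)\sim\Lambda e^{u_n},\qquad 1\ll u_n\ll\sqrt{\log n}.
\end{equation}
On the scale of the mean, for fixed $\theta>1$,
\[
-\log\P\Big(\ca(\cS[1,n])\ge\theta\,\frac{\pi^2n}{8\log n}\Big)\sim\Lambda e^{c_0}\,\theta\,\frac{n^{1-1/\theta}}{\log n}.
\]
On the linear scale, a diagonal argument shows that the upper and lower limits of $-n^{-1}\log\P(\ca(\cS[1,n])\ge\eta n)$ are both asymptotic to $c_+\eta e^{-\pi^2/(8\eta)}$ as $\eta\downarrow0$. We also obtain the next term in \eqref{DOlil}.

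\begin{cor}\label{c1}
Almost surely, $\displaystyle\limsup_{n\to\infty}\,(\Xi_n-\log\log\log n)=-\log\Lambda$.
\end{cor}

For the second question, let $B$ be a standard Brownian motion in $\R^4$. Let $dV$ be the uniform probability measure on the two dimensional subspaces $V\subset\R^4$, and let $\Pi_V$ be the orthogonal projection onto $V$. Define the \emph{mean shadow}
\[
\Sh_r(n)=\frac\pi4\int\mathrm{Area}\big\{w\in V:\ \mathrm{dist}(w,\Pi_VB[0,n/4])\le r\big\}\,dV .
\]
For each $V$, the integrand is the area of an ordinary planar Wiener sausage.

\begin{thm}\label{m2}
There is a constant $r_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Under any coupling such that $n^{-1/2}\max_{k\le n}|\cS_k-B_{k/4}|\to0$ in probability,
\[
\frac{(\log n)^2}{n}\Big(\ca(\cS[1,n])-\Sh_{r_0\sqrt{\log n}}(n)\Big)\to0\quad\text{in }L^2 .
\]
\item[(ii)] For $y$ as in Theorem \ref{m1} and $r=r_0\sqrt{\pi^2n/(8y)}$,
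\[
\log\P\big(\Sh_r(n)\ge y\big)\sim\log\P\big(\ca(\cS[1,n])\ge y\big).
\]
\end{enumerate}
\end{thm}

Thus the four dimensional capacity is, path by path, an average of planar volumes. In particular the limit variable of \cite{ASS2} is an average of copies of Le Gall's. Let $\gamma$ denote the renormalized self-intersection local time of a planar Brownian motion over $0\le u<s\le1$. Bass and Chen \cite{BC} proved that $-\log\P(-2\pi\gamma\ge u)\sim\Lambda_2e^u$ for some $\Lambda_2\in(0,\infty)$. Let $\kappa(2,2)$ be the best constant in the planar inequality $\|g\|_4^4\le\kappa(2,2)^4\|g\|_2^2\|\nabla g\|_2^2$.

\begin{cor}\label{c2}
Almost surely, $\zeta=2\pi\int\gamma(\Pi_V\omega)\,dV$. The constants in the two tails satisfy
\[
\Lambda\ge\Lambda_2,\qquad \tilde\kappa(4,2)^4\le\frac1{4\pi}\,\kappa(2,2)^4 .
\]
\end{cor}

\begin{rem}
We have no closed form for $\Lambda$ or $c_0$; a variational formula for $\Lambda$ is given in Remark \ref{varrem}. In every dimension, averaging the delta function over subspaces of dimension $d-2$ gives a multiple of $|x|^{2-d}$, which accounts for the shift by two. We prove the pathwise statement only for $d=4$.
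\end{rem}

\subsection{Strategy}

The capacity per step of a block of $m$ steps decreases slowly with $m$. To reach the level $y$, the walk has to suppress its self-interaction beyond the time scale $m$ at which this capacity per step equals $y/n$. The cost is $\Lambda n/m$.

The upper bound on the probability follows from subadditivity and Chernoff's inequality, as in the planar arguments of \cite{BC,BCR}. For the lower bound we concatenate favorable blocks, as in \cite{HK,AS}. The difficulty is that all pairs of blocks interact, and we know little about the shape of a favorable block. We separate the blocks by adding a small drift. Since $|x|^{-2}$ is superharmonic in $\R^4$, a drift cannot raise the mean energy of any rotation invariant law on paths. By Newton's theorem it also makes the interaction between blocks summable.

To express $m$ through $y$ we need the mean capacity up to $o(n/(\log n)^2)$, which is much finer than \eqref{lln}. Corrections of the form $\log\log n$ are suggested by the renormalization calculations of Duplantier \cite{Du}. In Section \ref{sec:exp} we split the Green's function, rather than the range, into a killed part and a long range part. This gives an exact identity with three terms, from which we read off both the mean and the fluctuations. The third term is responsible for the prefactor $y$ in Theorem \ref{m1}.

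Theorem \ref{m2} is proved in Section \ref{sec:shadow}. The averaging formula for the Riesz kernel that it uses is classical. For general sets it gives an inequality between capacity and projections, see Mattila \cite{Ma}. For the random walk it leads to an asymptotic identity.

\section{Proof of Theorem \ref{m1} and Corollary \ref{c1}}

We write $f\lesssim g$ when $f\le Cg$ for a constant $C$. Set
\[
a=\frac8{\pi^2},\qquad h(n)=\frac{\E\,\ca(\cS[1,n])}n,\qquad X_n=\ca(\cS[1,n])-nh(n),\qquad K_t(x)=\frac1{t+|x|^2}.
\]
We use $\cS(i,j]=\{\cS_{i+1},\dots,\cS_j\}$ and $|x|_+=\max(|x|,1)$. For a measure $\nu$ on $\Z^4$, we write $|\nu|$ for its mass, $\la\nu,f\ra$ for $\sum_x\nu(x)f(x)$, and $K\nu$ for its convolution with a kernel $K$.

Capacity is monotone and is at most the cardinality. By the last exit decomposition, $G_De_A\le1$, with equality on $A$. If $A=\bigcup A_i$, assign each point to the first $A_i$ that contains it. This splits $e_A=\sum e^{(i)}$ with $e^{(i)}\le e_{A_i}$. We have $\ca(A_j)=\la e_{A_j},G_De_A\ra=\sum_i\la e^{(i)},G_De_{A_j}\ra$, and the term $i=j$ equals $|e^{(j)}|$. Summing over $j$ gives
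\begin{equation}\label{bonf}
0\le\sum_i\ca(A_i)-\ca(A)\le\sum_{i\ne j}\la e_{A_i},G_De_{A_j}\ra .
\end{equation}

For a Brownian path $\omega$ and an interval $I$, let $\zeta(I)$ be the $L^2$ limit, as $\eps\downarrow0$, of the centered variable associated with $\int_I\int_IK_\eps(\omega_s-\omega_u)\,ds\,du$. The limit exists by Lemma \ref{varlem}. Then $\zeta=\zeta(\omega)=\zeta([0,1])$ gives meaning to \eqref{zeta}. By scaling, $\zeta([0,t])$ is $t$ times the variable $\zeta$ of the rescaled path $t^{-1/2}\omega_{t\,\cdot}$. Since $\E|\omega_s|^{-2}=1/(2s)$, cutting $[0,t]$ into intervals $I_i$ of lengths $t_i$ gives
\begin{equation}\label{cut}
\zeta([0,t])+t\log t=\sum_i\big(\zeta(I_i)+t_i\log t_i\big)+\sum_{i\ne j}\int_{I_i}\int_{I_j}\frac{ds\,du}{|\omega_s-\omega_u|^2}.
\end{equation}

\subsection{Reduction to estimates on blocks}

We say that Brownian paths $\omega=\omega^{(n)}$ on $[0,1]$ are \emph{coupled} to the first $n$ steps if $\max_{k\le n}|2n^{-1/2}\cS_k-\omega_{k/n}|\to0$ in probability. Such couplings exist by the theorems of Donsker and Skorokhod. The following result is proved in Section \ref{sec:exp}.

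\begin{thm}\label{expansion}
There is $c_0\in\R$ such that
\begin{equation}\label{mean}
\frac1{a\,h(n)}=\log n-\log\log n+c_0+o(1).
\end{equation}
If $\omega$ is coupled to the first $n$ steps, then $\Xi_n+\zeta(\omega)\to0$ in $L^2$.
\end{thm}

Let $y$ be as in Theorem \ref{m1}, and define
\begin{equation}\label{defm}
\eta=\frac yn,\qquad m=\frac{e^{-c_0}}{a\eta}\,e^{1/(a\eta)} .
\end{equation}
Then $m\to\infty$, $n/m\to\infty$ and $\eta\sim1/(a\log m)$. The assertion of Theorem \ref{m1} is
\begin{equation}\label{goal}
-\log\P\big(\ca(\cS[1,n])\ge\eta n\big)\sim\Lambda n/m .
\end{equation}

Fix $\beta>0$ and take integers $b\sim\beta m$. By \eqref{mean}, $h(b)=\eta-a\eta^2(\log\beta+o(1))$. Put
\[
\xi_b=\frac{\ca(\cS[1,b])-b\eta}{ab\eta^2}+\log\beta .
\]
Call $((i-1)b,ib]$ the $i$-th block. For $i<j$, let $z_{ij}=\cS_{(j-1)b}-\cS_{ib}$ be the displacement between blocks $i$ and $j$. Apart from monotonicity and subadditivity, the proof of \eqref{goal} uses only the following three properties.

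\begin{enumerate}
\item[(A)] If $\omega$ is coupled to the first $b$ steps, then $\xi_b+\zeta(\omega)\to0$ in $L^2$.
\item[(B)] For every $\theta>0$, $\limsup\E e^{\theta\xi_b}<\infty$.
\item[(C)] There are variables $M_{ij}\ge0$, $i<j$, determined by $z_{ij}$ and the increments in blocks $i$ and $j$, with two properties. First, if consecutive blocks are collected into groups, the capacity of the union is at least the sum of the capacities of the groups minus the sum of $M_{ij}$ over pairs in different groups. Second, if $E_R$ is the event that blocks $i$ and $j$ stay within $R\sqrt b$ of their starting points, then
\[
\E[M_{ij}\mathbf 1_{E_R}\mid z_{ij}]\le C_R\,b\eta^2\min\big(1,b/|z_{ij}|^2\big).
\]
\end{enumerate}

Property (A) is Theorem \ref{expansion}. We check the other two next.

\subsection{A priori estimates}

The first lemma relies only on \eqref{lln}, and is also used in Section \ref{sec:exp}.

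\begin{lem}\label{cross}
Let $b\ge2$, $j\ge0$, $A=\cS(0,b]$, $A'=\cS(b+j,2b+j]$ and $z=\cS_{b+j}-\cS_b$. Then
\[
\E\big[\la e_A,G_De_{A'}\ra\mid z\big]\lesssim\frac b{(\log b)^2},\qquad
\E\la e_A,G_De_{A'}\ra\lesssim\frac{b^2}{(b+j)(\log b)^2}.
\]
Consequently, for every integer $k\ge1$,
\begin{equation}\label{slow}
0\le h(b)-h(kb)\lesssim\frac{\log k}{(\log b)^2}.
\end{equation}
\end{lem}

\begin{proof}
The variable $z$ is independent of the increments in the two blocks, and $\sup_w\E G_D(w+\cS_j)\lesssim1/j$ by \eqref{basic}. With \eqref{lln}, this proves the second bound for $j\ge b$. For $j<b$ it follows from the first.

For the first bound, cut both blocks into pieces of length of order $\sqrt b$, and bound $e_A$ and $e_{A'}$ by the sums of the equilibrium measures of the pieces. Take a piece of $A$ and a piece of $A'$ with $i\ge1$ other pieces between them. Integrating over these $i$ pieces as above, the pair contributes $\lesssim(\sqrt b/\log b)^2/(i\sqrt b)$. There are at most $i+1$ such pairs, and $i\lesssim\sqrt b$. The single pair with $i=0$ contributes $\lesssim\sqrt b$, because equilibrium potentials are at most $1$. Summing proves the first bound. Finally, \eqref{slow} follows by applying \eqref{bonf} to $k$ blocks.
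\end{proof}

Now take $M_{ij}=2\la e_i,G_De_j\ra$, where $e_i$ is the equilibrium measure of the range of block $i$. The first part of (C) follows from \eqref{bonf}, because the equilibrium measure of a group is at most the sum of those of its blocks. The bound $b\eta^2$ is Lemma \ref{cross}. On $E_R$, if $|z_{ij}|\ge6R\sqrt b$, then $M_{ij}\lesssim|e_i||e_j|/|z_{ij}|^2$. Taking expectations completes (C).

The next lemma gives (B).

\begin{lem}\label{subg}
There is $C$ such that $\E e^{\theta X_n}\le\exp\big(C\theta^2n^2/(\log n)^4\big)$ for all $\theta\ge0$ and $n\ge2$.
\end{lem}

\begin{proof}
Split $(0,n]$ repeatedly into nearly equal halves until single points remain. For an interval with $j\ge2$ points, let $\chi\ge0$ be the sum of the capacities of its halves minus its own capacity. Theorem \ref{expansion} bounds both the mean and the standard deviation of $\chi$, so $\|\chi\|_2\lesssim j/(\log j)^2$. Since $\chi\ge0$, we have $\E e^{\theta(\E\chi-\chi)}\le e^{\theta^2\E\chi^2/2}$.

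We can write $X_n=\sum_kY_k$, where $Y_k$ is the sum of $\E\chi-\chi$ over the $k$-th generation. These at most $2^k$ terms are independent. Hence $\E e^{\theta Y_k}\le e^{\theta^2\sigma_k^2/2}$ with
\[
\sigma_k\lesssim\frac{2^{-k/2}n}{\log^2(2+n2^{-k})},\qquad \sigma:=\sum_k\sigma_k\lesssim\frac n{(\log n)^2}.
\]
H\"older's inequality with exponents $\sigma/\sigma_k$ gives $\E e^{\theta X_n}\le e^{\theta^2\sigma^2/2}$.
\end{proof}

\subsection{The Brownian variational problem}

Call a law $Q$ on $C([0,1],\R^4)$ \emph{admissible} if it has a bounded density $\rho$ with respect to Wiener measure, is carried by a bounded set of paths, and satisfies $\E_Q\omega_1\ne0$. Extend $\omega$ to $[0,\infty)$ by concatenating independent paths with law $Q$, and set
\[
\cH(Q)=\E_Q\log\rho,\qquad
\cE(Q)=\E_Q\zeta+2\,\E_Q\int_0^1ds\int_1^\infty\frac{du}{|\omega_u-\omega_s|^2}.
\]

\begin{prop}\label{brown}
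The limit $F$ exists and is finite. Moreover $\inf_Q\cH(Q)e^{\cE(Q)}\le\Lambda$, the infimum being over admissible laws.
\end{prop}

\begin{proof}
\emph{Existence of $F$.} By Lemma \ref{subg}, Theorem \ref{expansion} and Fatou's lemma, $Z(\theta):=\E e^{-\theta\zeta}$ is finite for $\theta\ge0$. Since $Z(\theta)=\E e^{-\zeta([0,\theta])}$, \eqref{cut} shows that the continuous function $\log Z(\theta)-\theta\log\theta$ is subadditive. So $F\in[-\infty,\infty)$ exists.

\emph{The effect of a drift.} For $\eps\ge0$, the radial function $K_\eps$ is superharmonic on $\R^4$ and is at most $|x|^{-2}$. The average of $|x+\cdot\,|^{-2}$ over the centered sphere of radius $r$ is $\min(|x|^{-2},r^{-2})$. Let $Y$ be a rotation invariant random vector and $w\in\R^4$. We may rotate $w$ uniformly at random without changing $\E K_\eps(Y+w)$, so
\begin{equation}\label{newton}
\E K_\eps(Y+w)\le\E\min\big(K_\eps(Y),|w|^{-2}\big).
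\end{equation}

Consider Brownian motion with drift $v$, where $|v|^2=\theta\ge1$. Its relative entropy is $\theta/2$. By \eqref{newton}, letting $\eps\downarrow0$, the mean of $\zeta$ under this law is at most
\[
2\int_{1/\theta}^1(1-u)\Big(\frac1{\theta u^2}-\frac1{2u}\Big)du\le3-\log\theta .
\]
Jensen's inequality gives $\log Z(\theta)\ge\theta\log\theta-7\theta/2$. Thus $F$ is finite.

\emph{A nearly optimal law.} As $\theta\to\infty$, the convex functions $u\mapsto\theta^{-1}\log Z(u\theta)-u\log\theta$ converge on $(0,\infty)$ to $u\log u+Fu$. Hence their derivatives at $u=1$ converge to $1+F$. It follows that the law $Q_0$ with density $e^{-\theta\zeta}/Z(\theta)$ satisfies
\begin{equation}\label{gibbs}
\E_{Q_0}\zeta=-\log\theta-1-F+o(1),\qquad \cH(Q_0)=-\theta\,\E_{Q_0}\zeta-\log Z(\theta)=\theta+o(\theta).
\end{equation}
Condition $Q_0$ on $\{|\zeta|\le M,\ \sup_s|\omega_s|\le M\}$, with $M=M(\theta)$ so large that the asymptotics \eqref{gibbs} still hold. We keep the name $Q_0$. This law is rotation invariant and has a bounded density.

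Let $Q$ be the law of $s\mapsto\omega_s+sv$ under $Q_0$, where now $|v|^2=\sqrt\theta$. By the Cameron--Martin formula and $\E_{Q_0}\omega_1=0$, the law $Q$ is admissible and
\[
\cH(Q)=\cH(Q_0)+|v|^2/2=\theta+o(\theta).
\]
By \eqref{newton} and $\eps\downarrow0$, we have $\E_Q\zeta\le\E_{Q_0}\zeta$.

The concatenation of $Q_0$-paths is also rotation invariant. Applying \eqref{newton} again, for $0<\delta<1$ the second term of $\cE(Q)$ is at most
\[
2\,\E_{Q_0}\alpha_\delta+\frac2{|v|^2}\Big(1+\log\frac1\delta\Big),\qquad
\alpha_\delta:=\int_{1-\delta}^1ds\int_1^{1+\delta}\frac{du}{|\omega_u-\omega_s|^2}.
\]
Under Wiener measure $\alpha_\delta$ has the law of $\delta\alpha_1$. The variable $\alpha_1$ is the mutual energy of two independent Brownian paths, and $\E e^{c\alpha_1}<\infty$ for some $c>0$ by \cite{BCR2}. The entropy inequality therefore gives
\[
\frac c\delta\,\E_{Q_0}\alpha_\delta\le2\cH(Q_0)+\log\E e^{c\alpha_1}.
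\]
With $\delta=\theta^{-2}$, the second term of $\cE(Q)$ is $O(\log\theta/\sqrt\theta)$. By \eqref{gibbs}, $\cH(Q)e^{\cE(Q)}\le e^{-1-F}+o(1)$.
\end{proof}

\subsection{The large deviation bounds}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{m1}]
It remains to prove \eqref{goal}. Fix $\eps\in(0,1)$.

\emph{Upper bound on the probability.} Choose $\theta$ with $\log Z(\theta)\le\theta\log\theta+(F+\eps)\theta$, and put $\beta=\theta/\Lambda$. Then $Z(\theta)\beta^{-\theta}\le e^{-(1-\eps)\theta}$. Cut $(0,n]$ into $k=\lfloor n/(\beta m)\rfloor$ intervals with lengths $b_i\in\{b,b+1\}$. Since $k\to\infty$, we have $b\sim\beta m$.

By subadditivity, the event in \eqref{goal} implies $\sum_ib_i(\xi^{(i)}-\log\beta)\ge0$, where the $\xi^{(i)}$ are independent and distributed as $\xi_{b_i}$. By (A) and (B), $\E\exp(\theta b_i\xi^{(i)}/b)\to Z(\theta)$. Chernoff's inequality gives
\[
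\P\big(\ca(\cS[1,n])\ge\eta n\big)\le\big(Z(\theta)\beta^{-\theta}+o(1)\big)^k\le\exp\Big(-(1-\eps-o(1))\frac{\Lambda n}m\Big).
\]

\emph{Lower bound on the probability.} Fix an admissible $Q$ with density $\rho$ and $\cE(Q)<\infty$. Put $\beta=e^{-\cE(Q)-3\eps}$. Let $J$ be a large integer to be chosen, and let
\[
k=\lfloor n/(J\beta m)\rfloor\to\infty,\qquad b=\lfloor n/(kJ)\rfloor\sim\beta m .
\]
We use the first $kJ$ blocks of length $b$, collected into $k$ groups of $J$ consecutive blocks.

Couple each block to a Brownian path $\omega^i$, independently over $i$. Let $\Delta_i$ be the maximal distance between the rescaled block and $\omega^i$, and choose $\delta_b\to0$ with $\P(\Delta_i\le\delta_b)\to1$. Let $\tilde\P$ have density $\prod_i\rho_i$ with respect to $\P$, where $\rho_i$ is $\rho(\omega^i)\mathbf 1\{\Delta_i\le\delta_b\}$ divided by its mean. This mean tends to $1$, and the blocks remain i.i.d.\ under $\tilde\P$. We make three observations.

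First, $\rho\log^2\rho$ is bounded. By Chebyshev's inequality, with $\tilde\P$-probability tending to one,
\begin{equation}\label{lb1}
\sum_i\log\rho_i\le kJ(\cH(Q)+\eps).
\end{equation}

Second, let $C_1,\dots,C_k$ be the capacities of the groups. The rescaled concatenation of $\omega^1,\dots,\omega^J$ is coupled to the first group, and the density of $\tilde\P$ on one group is bounded. Apply (A) with $Jb\sim J\beta m$. It shows that $(C_1-Jb\eta)/(aJb\eta^2)$ is bounded in $L^2(\tilde\P)$, and that its $\tilde\P$-mean tends to
\[
-\frac1J\,\E_Q\zeta([0,J])-\log J-\log\beta\ \ge\ -\cE(Q)-\log\beta=3\eps .
\]
The inequality comes from \eqref{cut}. Hence, with $\tilde\P$-probability tending to one,
\begin{equation}\label{lb2}
C_1+\dots+C_k\ge kJb\,(\eta+2\eps a\eta^2).
\end{equation}

Third, under $\tilde\P$ every block stays within $R\sqrt b$ of its starting point, for some $R=R(Q)$. Its mean displacement is $(\frac12\E_Q\omega_1+o(1))\sqrt b$, and $\E_Q\omega_1\neq0$. Hoeffding's inequality gives $\tilde\E\min(1,b/|z_{ij}|^2)\le C_Q(j-i)^{-2}$. Given $z_{ij}$, the two blocks have bounded density with respect to $\P$. So (C) yields
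\[
\tilde\E M_{ij}\le C_Q\,b\eta^2(j-i)^{-2},
\]
with $C_Q$ independent of $J$. The sum over pairs in different groups is at most
\[
C_Q\,b\eta^2\,k\sum_{l\ge1}\frac{\min(l,J)}{l^2}\le C_Q\,b\eta^2k\,(2+\log J).
\]
Choose $J$ so large that this is at most $\frac12\eps a\eta^2kJb$. By Markov's inequality, with $\tilde\P$-probability at least $1/2$,
\begin{equation}\label{lb3}
\sum_{i<j\text{ in different groups}}M_{ij}\le\eps a\eta^2kJb .
\end{equation}

For large $n$, the bounds \eqref{lb1}--\eqref{lb3} hold together with $\tilde\P$-probability at least $1/3$. On that event, (C) gives $\ca(\cS[1,n])\ge kJb\,\eta(1+\eps a\eta)\ge\eta n$, because $n<kJ(b+1)$ and $b\eta\to\infty$. Returning to $\P$,
\[
\P\big(\ca(\cS[1,n])\ge\eta n\big)\ge\tfrac13e^{-kJ(\cH(Q)+\eps)},\qquad kJ\sim\frac nm\,e^{\cE(Q)+3\eps}.
\]
Let $\eps\downarrow0$ and apply Proposition \ref{brown}.
\end{proof}

\begin{rem}\label{varrem}
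Comparing the two bounds shows that $\Lambda=\inf_Q\cH(Q)e^{\cE(Q)}$. This scale invariant formula plays the role for the upper tail that \eqref{GN} plays for the lower tail.
\end{rem}

\begin{proof}[Proof of Corollary \ref{c1}]
For $c>0$ let $u_n(c)=\log\log\log n+\log(c/\Lambda)$. By \eqref{moderate},
\[
\P(\Xi_n\ge u_n(c))=(\log n)^{-c+o(1)}.
\]

Let $c<1$ and $n_k=(k!)^3$. The centered capacities $X^{(k)}$ of $\cS(n_{k-1},n_k]$ are independent. We have $X_{n_k}\ge X^{(k)}-n_{k-1}$ and $n_{k-1}=o(n_k/(\log n_k)^2)$. Since $\sum_k(\log n_k)^{-c+o(1)}=\infty$, the second Borel--Cantelli lemma gives $\Xi_{n_k}\ge u_{n_k}(c)-o(1)$ infinitely often.

Now let $c>1$ and $n_k=\lfloor e^{k/\log k}\rfloor$. Almost surely $\Xi_{n_k}\le u_{n_k}(c)$ for all large $k$. Take $n=n_k+j\le n_{k+1}$, so that $j\lesssim n_k/\log k$. Since $|X_n-X_{n'}|\le|n-n'|$, it is enough to treat the at most $k^3$ values of $j$ that are positive multiples of $\lfloor n_k/k^3\rfloor$. Let $X'_j$ be the centered capacity of $\cS(n_k,n]$. By subadditivity,
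\[
X_n\le X_{n_k}+X_j'+n_k\big(h(n_k)-h(n)\big)+j\big(h(j)-h(n)\big).
\]
By \eqref{mean}, the last two terms are $o(n/(\log n)^2)$ uniformly in $j$. By Lemma \ref{subg},
\[
\P\big(X'_j\ge\eps n_k/(\log n_k)^2\big)\le e^{-c'\eps^2(\log k)^2},
\]
which is summable over $j$ and $k$. Hence $\Xi_n\le u_n(c)+o(1)$ almost surely. Let $c\to1$ in both parts.
\end{proof}

\section{Theorem \ref{expansion}: Expansion of the Capacity}\label{sec:exp}

Let $\ell$ be a large power of $2$, and set
\[
L=\log\ell,\quad\lambda=L^{1/10},\quad N=2^{\lfloor\lambda\rfloor},\quad t=\ell/N,\quad s=\ell N,\quad r=L\sqrt t .
\]
We call a quantity \emph{negligible} if it is $O(N^{-c})$ for some $c>0$. It stays negligible when multiplied by any power of $L$.

We work with $n$ in the window $[\ell N^2,\ell N^4]$. Rounding $n$ down to a multiple of $s$ changes the capacity by at most $n/N$, so we assume that $s$ divides $n$. We cut $(0,n]$ into \emph{short blocks} of length $t$, and also into \emph{long blocks} of length $s$.

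\subsection{An exact decomposition}

Kill the walk at an independent time $\vartheta$ with $\P(\vartheta>k)=(1-1/\ell)^k$. Let $G'$ be the Green's function of the killed walk. Put
\[
e'_A(x)=\P^x(\tau_A\ge\vartheta)\mathbf 1_A(x),\qquad\ca'(A)=|e'_A|,\qquad\Gamma=G_D-G' .
\]
Then $e_A\le e_A'\le1$ and $G'e'_A=1$ on $A$. The proof of \eqref{bonf} applies to the killed walk as well. Estimates on $\Gamma$ are collected in Lemma \ref{gam}.

For a finite set $A$, write $e=e_A$, $e'=e_A'$, $\sigma=e'-e\ge0$ and $f=\Gamma e'$. On $A$ we have $G_D\sigma=f$ and $G_De=1$. By symmetry of $G_D$, this gives $|\sigma|=\la\sigma,G_De\ra=\la e,f\ra$. In other words,
\begin{equation}\label{exact}
\ca(A)=\ca'(A)-\la e,f\ra=\ca'(A)-\la e',f\ra+\la\sigma,f\ra .
\end{equation}
The same two identities give
\begin{equation}\label{comm}
\la e,f^2\ra-\la\sigma,f\ra=\sum_{x,x'}\sigma(x)\,G_D(x-x')\,\big(f(x')-f(x)\big)\,e(x').
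\end{equation}

Since $\Gamma\lesssim L/\ell$, \eqref{exact} shows that $\ca'(A)-\ca(A)\lesssim tL/N$ when $A$ has at most $t$ points. Define
\[
H=\frac{\E\,\ca'(\cS[1,s])}s,\qquad\bar h=h(t/N)+N^{-1/3}.
\]
By subadditivity, $h(s)\le H\le h(t)+O(L/N)$. With \eqref{lln} and \eqref{slow}, we get
\begin{equation}\label{Hh}
H\sim\frac1{aL},\qquad|\bar h-H|+|\bar h-h(n)|\lesssim\frac\lambda{L^2}.
\end{equation}

From now on $A=\cS[1,n]$, $\mu=\sum_{k=1}^n\delta_{\cS_k}$ and $W=\Gamma\mu$. Note that $e\le e'\le\mu$.

\subsection{Comparison with the occupation measure}

Let $\cG$ be the event that
\begin{enumerate}
\item[(G1)] the range of every short block has diameter at most $r$;
\item[(G2)] the range of every short block has $\ca'$ at most $\bar ht$;
\item[(G3)] $G_D\mu\le L^3$ and $K_{r^2}\mu\le\lambda^3$ everywhere.
\end{enumerate}

\begin{lem}
We have $\P(\cG^c)\le e^{-c\lambda^2}$ for some $c>0$ and all large $\ell$.
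\end{lem}

\begin{proof}
There are at most $N^5$ short blocks. Each violates (G1) with probability at most $e^{-cL^2}$. The capacity of a short block is at most a sum of $N$ independent variables in $[0,t/N]$ with total mean $th(t/N)$. By Hoeffding's inequality it exceeds $th(t/N)+tN^{-1/3}/2$ with probability at most $e^{-N^{1/3}/2}$. Since $\ca'-\ca\lesssim tL/N$, this settles (G2).

For (G3), let $\cS_k$ be a point of $A$ closest to $x$. Then $|\cS_k-\cS_j|\le2|x-\cS_j|$ for all $j$, so each potential at $x$ is at most a constant times its value at $\cS_k$. For $K_{r^2}\mu$, under (G1), it is even enough to check one point in each short block. A potential at $\cS_k$ is a sum along two independent walks. By \eqref{basic}, we can apply \eqref{kac} with $\kappa\lesssim L$ for $G_D$ and with $\kappa\lesssim\lambda$ for $K_{r^2}$. The union bounds are $Cne^{-cL^2}$ and $CN^5e^{-c\lambda^2}$.
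\end{proof}

We always have $f\le W\lesssim N^4L$. So all the terms below are at most $nN^9$, and $\cG^c$ contributes to their first two moments only negligibly, relative to $n$ and $n^2$. Define
\[
D=\big(\bar hn-\ca(A)+n|\bar h-H|\big)\mathbf 1_{\cG}.
\]
By (G2) and \eqref{Hh},
\begin{equation}\label{D}
0\le D\lesssim n/L,\qquad\E D\lesssim n\lambda/L^2,\qquad\|D\|_2\lesssim n\lambda^{1/2}L^{-3/2}.
\end{equation}

\begin{lem}\label{compare}
The following hold on $\cG$, for $\nu\in\{e,e'\}$.
\begin{enumerate}
\item[(a)] Everywhere, $K_{r^2}\nu\lesssim\lambda^3/L$, $W\lesssim\lambda^3$ and $f\lesssim\lambda^3/L$.
\item[(b)] If $0\le\tilde\nu\le\mu$ and $|x-x'|\le r$, then $|\Gamma\tilde\nu(x)-\Gamma\tilde\nu(x')|\lesssim L^4N^{-1/2}$.
\item[(c)] If $g$ oscillates by at most $\eps$ over distances at most $r$, then
\[
|\la\nu-H\mu,g\ra|\le D\|g\|_\infty+2n\eps .
\]
\end{enumerate}
\end{lem}

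\begin{proof}
Split $\nu=\sum\nu_k$ by assigning each point to the first short block that visits it. By (G2), $|\nu_k|\le\bar ht$. The function $K_{r^2}(x-\cdot)$ varies by a bounded factor on each short block. Hence $K_{r^2}\nu\lesssim\bar hK_{r^2}\mu$. Lemma \ref{gam} gives $\Gamma\lesssim(L^2/N)G_D+K_{r^2}$, and (a) follows from (G3).

Part (b) follows from $|\nabla\Gamma|\lesssim\ell^{-1/2}G_D$ and (G3).

For (c), replace $g$ by a constant on each short block, at a cost of at most $2n\eps$. Then use $|\nu|\ge\ca(A)$ to obtain
\[
\sum_k\big||\nu_k|-Ht\big|\le\sum_k(\bar ht-|\nu_k|)+n|\bar h-H|\le D.\qedhere
\]
\end{proof}

\subsection{The three terms}

We now evaluate the three terms on the right of \eqref{exact}.

\emph{The first term.} Let $\tilde e$ be the sum of the killed equilibrium measures of the long blocks. Then $e'\le\tilde e\le\mu$. By \eqref{bonf}, the mass $|\tilde e-e'|$ is at most the sum of $G'(\cS_i-\cS_j)$ over $i,j$ in different long blocks. Since $\E G'(\cS_j)\lesssim\min(1/j,\ell/j^2)$,
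\begin{equation}\label{tilde}
\E|\tilde e-e'|\lesssim\frac ns\sum_{j\ge1}\min(j,s)\min\Big(\frac1j,\frac\ell{j^2}\Big)\lesssim\frac{n\lambda}N .
\end{equation}
Also $|\tilde e-e'|\le n$. The mass $|\tilde e|$ is a sum of $n/s$ independent variables in $[0,s]$, with mean $Hn$. Therefore $n^{-1}\|\ca'(A)-Hn\|_2$ is negligible.

\emph{The second term.} We have $\la e',f\ra-H^2\la\mu,W\ra=\la e'-H\mu,f+HW\ra$. By Lemma \ref{compare}, on $\cG$ and up to $n$ times a negligible quantity,
\begin{equation}\label{second}
\big|\la e',f\ra-H^2\la\mu,W\ra\big|\lesssim D\lambda^3/L .
\end{equation}

\emph{The third term.} On $\cG$ we have $|\sigma|=\la e,f\ra\lesssim n\lambda^3/L^2$. Hence
\begin{equation}\label{thirdcrude}
0\le\la\sigma,f\ra\lesssim n\lambda^6/L^3 .
\end{equation}
For a finer estimate, fix $x$ in \eqref{comm}. The sum over $|x'-x|\le r$ is negligible, by Lemma \ref{compare}(b) and $G_De\le1$. The sum over $|x'-x|>r$ is $\lesssim\|f\|_\infty K_{r^2}e(x)\lesssim\lambda^6/L^2$. So $\la\sigma,f\ra=\la e,f^2\ra+O(n\lambda^9/L^4)$. Next, by the symmetry of $\Gamma$,
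\[
\la e,f^2\ra-H^3\la\mu,W^2\ra=\la e-H\mu,f^2\ra+H\big\la e'-H\mu,\,\Gamma\big((f+HW)\mu\big)\big\ra .
\]
Since $0\le f+HW\lesssim\lambda^3/L$, Lemma \ref{compare} applies to both terms. We conclude that on $\cG$
\begin{equation}\label{third}
\big|\la\sigma,f\ra-H^3\la\mu,W^2\ra\big|\lesssim D\lambda^6/L^2+n\lambda^9/L^4 .
\end{equation}

Put
\[
T=\frac{\E\la e',f\ra}n,\qquad w_j=\frac{\E\la\mu,W^j\ra}n\quad(j=1,2).
\]
Taking expectations in \eqref{exact}, \eqref{second} and \eqref{third}, and using \eqref{D}, gives
\begin{equation}\label{hn}
h(n)=H-T+H^3w_2+O(\lambda^9/L^4),\qquad T=H^2w_1+O(\lambda^4/L^3).
\end{equation}
The estimate of $T$ here is too rough for our purpose. The next lemma determines how $T$ depends on $n$.

\begin{lem}\label{Tlem}
There is a number $C_\ell$, which does not depend on $n$ in the window, such that $T-aH^2\log n-C_\ell$ is negligible.
\end{lem}

\begin{proof}
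By \eqref{tilde} and $W\lesssim\lambda^3$ on $\cG$, we may replace $\la e',\Gamma e'\ra$ by $\la\tilde e,\Gamma\tilde e\ra$ in the definition of $T$. Let $e'_k$ be the killed equilibrium measure of $\cS(ks,(k+1)s]$, and let $u(k)=\E\la e_0',\Gamma e'_k\ra$. With $M=n/s\ge N$,
\begin{equation}\label{Tsum}
\frac{\E\la\tilde e,\Gamma\tilde e\ra}n=\frac{u(0)}s+\frac2s\sum_{k=1}^{M-1}\Big(1-\frac kM\Big)u(k).
\end{equation}
For $k\ge2$, integrate over the $(k-1)s$ steps between the two blocks by means of \eqref{gamavg}. The masses of the two blocks are independent, have mean $Hs$, and are at most $s$. The maximal displacement within a block has mean $O(\sqrt s)$. Thus
\[
u(k)=\frac{aH^2s}{2k}+O(sk^{-3/2}).
\]
This also holds for $k=1$, because $\E G_D(\cS_j)\lesssim1/j$ gives $u(1)\lesssim s$. The numbers $u(k)$ do not depend on $n$. So \eqref{Tsum} equals $aH^2\log M$, plus a number depending only on $\ell$, plus $O(M^{-1/2})$.
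\end{proof}

\begin{lem}\label{wlem}
We have $w_1=a\log(n/\ell)+O(1)$ and $w_2-w_1^2=a^2\log(n/\ell)+O(\sqrt\lambda)$.
\end{lem}

\begin{proof}
These are the mean and the variance of $W(\cS_U)$, where $U$ is an independent uniform index in $\{1,\dots,n\}$. Let $Y_j=\sum_{k=0}^{j-1}\Gamma(\cS_k)$, and let $Y'$ be an independent copy. Then $W(\cS_U)$ has the law of $Y_U+Y'_{n+1-U}-\Gamma(0)$.

Let $\phi(x)=\frac12\log(1+|x|^2/\ell)$, and let $\psi$ be as in Lemma \ref{gam}. We have
\[
\Delta\phi=2K_\ell+2\ell K_\ell^2,\qquad|\nabla\phi|^2=K_\ell-\ell K_\ell^2 .
\]
By Taylor's formula, given $\cS_k=x$, both the mean and the variance of $\phi(\cS_{k+1})-\phi(\cS_k)$ equal $\frac14K_\ell(x)+O(\psi(x))$. By Lemma \ref{gam}, $\Gamma=\frac a4K_\ell+O(\psi)$, and $\sum_k\psi(\cS_k)$ is bounded in $L^2$. Let $\mathcal M_j$ be the martingale part of $\phi(\cS_j)$. Then
\[
Y_j=a\big(\phi(\cS_j)-\mathcal M_j\big)+O_{L^2}(1),\qquad\E\mathcal M_j^2=\E\phi(\cS_j)+O(1).
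\]

The ratio $(\ell+|\cS_j|^2)/(\ell+j)$ and its inverse have bounded means, by \eqref{basic}. Hence $\phi(\cS_j)=\frac12\log(1+j/\ell)+O_{L^2}(1)$. Moreover $\log(1+U/\ell)=\log(n/\ell)+O_{L^2}(1)$. Therefore $W(\cS_U)$ has the law of
\[
a\log(n/\ell)-a\big(\mathcal M_U+\mathcal M'_{n+1-U}\big)+O_{L^2}(1).
\]
The sum of the two martingales is centered, with second moment $\log(n/\ell)+O(1)$. Since $\log(n/\ell)$ is of order $\lambda$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}

\emph{The mean.} Write $h(n)=H(1-q)$. By \eqref{hn},
\[
q=T/H-H^2w_2+O(\lambda^9/L^3)=Hw_1+O(\lambda^4/L^2).
\]
Expanding $(1-q)^{-1}$ to second order,
\[
\frac1{h(n)}=\frac1H+\frac T{H^2}-H(w_2-w_1^2)+O(\lambda^9/L^2).
\]
We have $\lambda^9/L^2\le\sqrt\lambda/L$. Lemmas \ref{Tlem} and \ref{wlem} give, for all $n$ in the window,
\begin{equation}\label{window}
\frac1{ah(n)}=C'_\ell+\log n-aH\log(n/\ell)+O(\sqrt\lambda/L),
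\end{equation}
where $C'_\ell$ does not depend on $n$.

Define scales by $\ell_{j+1}=\ell_jN(\ell_j)$. Consecutive windows overlap, and $L_{j+1}-L_j$ is of order $\lambda_j$. By \eqref{window}, the function $1/(ah(n))-\log n$ oscillates by $O(\lambda_j/L_j)$ on the $j$-th window. Summing over windows gives $1/(ah(n))=\log n+O(\log\log n)$. With \eqref{Hh}, this improves our knowledge of $H$ to $aH=1/L+O(\lambda/L^2)$. Therefore
\[
aH\log(n/\ell)=\log\log n-\log L+O(\lambda^2/L^2).
\]
Insert this in \eqref{window}. The function $1/(ah(n))-\log n+\log\log n$ then oscillates by $O(\sqrt{\lambda_j}/L_j)$ on the $j$-th window. Since
\[
\sum_j\frac{\sqrt{\lambda_j}}{L_j}\lesssim\int_1^\infty\frac{du}{u^{1+1/20}}<\infty,
\]
this function converges. This proves \eqref{mean}.

\emph{The fluctuations.} By \eqref{exact}, \eqref{D}, \eqref{second}, \eqref{thirdcrude} and the estimate of the first term,
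\[
\big\|\ca(A)-Hn+H^2\la\mu,W\ra\big\|_2\lesssim n\lambda^{7/2}L^{-5/2}+n\lambda^6L^{-3}=o(n/L^2).
\]
Since $H\sim1/(aL)$, it remains to show that the centered version of $\la\mu,W\ra/(an)$ differs from $\zeta(\omega)$ by $o(1)$ in $L^2$.

Fix $\eps>0$. For large $n$ we have $\eps n/4\ge\ell$, and Lemma \ref{gam} gives
\[
\Big|\Gamma(x)-\frac a4K_{\eps n/4}(x)\Big|\lesssim(\eps n)^{1/4}|x|_+^{-5/2}.
\]
By Lemma \ref{varlem}, after centering we may replace $\la\mu,W\ra/(an)$ by
\[
\frac1{n^2}\sum_{i,j=1}^nK_\eps\Big(\frac{2(\cS_i-\cS_j)}{\sqrt n}\Big),
\]
at an $L^2$ cost $O(\eps^{1/4})$. The kernel $K_\eps$ is bounded and uniformly continuous. So this sum differs from $\int_0^1\int_0^1K_\eps(\omega_s-\omega_u)\,ds\,du$ by $o(1)$ in $L^2$. Letting $\eps\downarrow0$ completes the proof. \qed

\section{Planar Projections: Proof of Theorem \ref{m2} and Corollary \ref{c2}}\label{sec:shadow}

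Let $\varphi_\eps$ be the centered planar Gaussian density with covariance $\eps I$. For a planar Brownian motion $\bar\omega$, the variable $\gamma(\bar\omega)$ is the $L^2$ limit of the centered version of $\iint_{0\le u<s\le1}\varphi_\eps(\bar\omega_s-\bar\omega_u)\,ds\,du$. Let $\mathcal A_\eps$ be the area of the $\eps$-neighborhood of $\bar\omega[0,1]$. We use two classical facts, due to Spitzer \cite{Sp} and Le Gall \cite[Chapter VIII]{LG2}. For a constant $c_1$, as $\eps\downarrow0$,
\begin{equation}\label{sausage}
\E\mathcal A_\eps=\frac\pi{\log(1/\eps)+c_1+o(1)},\qquad
(\log\eps)^2(\mathcal A_\eps-\E\mathcal A_\eps)\to-\pi^2\gamma\quad\text{in }L^2 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{c2}]
For $x\in\R^4\setminus\{0\}$, the ratio $|\Pi_Vx|^2/|x|^2$ is uniform on $[0,1]$ under $dV$. Hence
\begin{equation}\label{kernel}
\pi\int\varphi_\eps(\Pi_Vx)\,dV=\frac{1-e^{-|x|^2/(2\eps)}}{|x|^2}.
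\end{equation}
The right side differs from $K_\eps(x)$ by $O(\eps^{1/4}|x|^{-5/2})$, so by Lemma \ref{varlem} it can be used to define $\zeta$. Each $\Pi_V\omega$ is a standard planar Brownian motion, so the convergence that defines $\gamma(\Pi_V\omega)$ is uniform in $V$. Integrating \eqref{kernel} along the path, centering, and letting $\eps\downarrow0$ gives
\begin{equation}\label{zetagamma}
\zeta(\omega)=2\pi\int\gamma(\Pi_V\omega)\,dV .
\end{equation}

By Jensen's inequality, $Z(\theta)\le\E e^{-2\pi\theta\gamma}$. For any $0<\Lambda'<\Lambda_2$, the tail estimate of \cite{BC} bounds the right side by
\[
e^{C\theta}+\theta\int_\R e^{\theta u-\Lambda'e^u}du=\exp\big(\theta\log\theta-\theta-\theta\log\Lambda'+o(\theta)\big).
\]
So $F\le-1-\log\Lambda'$, which gives $\Lambda\ge\Lambda_2$.

Finally, for $g\in H^1(\R^4)$ let $g_V(w)=\big(\int_{V^\perp}g^2(w+w')\,dw'\big)^{1/2}$. Then $\|g_V\|_2=\|g\|_2$ and $\|\nabla g_V\|_2\le\|\Pi_V\nabla g\|_2$. By \eqref{kernel} and monotone convergence, the left side of \eqref{GN} is at most
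\[
\frac1{2\pi}\int\|g_V\|_4^4\,dV\le\frac{\kappa(2,2)^4}{2\pi}\|g\|_2^2\int\|\Pi_V\nabla g\|_2^2\,dV=\frac{\kappa(2,2)^4}{4\pi}\|g\|_2^2\|\nabla g\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
Suppose that $\Theta:=\log(b/r^2)\to\infty$, and let $\omega_u=2b^{-1/2}B_{bu/4}$. Put $c_2=2c_1-\log4$. Brownian scaling, \eqref{sausage}, Minkowski's inequality for the integral over $V$, and \eqref{zetagamma} give
\begin{equation}\label{shexp}
\E\,\Sh_r(b)=\frac b{a(\Theta+c_2+o(1))},\qquad
\frac{a\Theta^2}b\big(\Sh_r(b)-\E\,\Sh_r(b)\big)+\zeta(\omega)\to0\ \text{ in }L^2 .
\end{equation}
Set $r_0^2=e^{c_2-c_0}$. For $b=n$ and $r^2=r_0^2\log n$ we have $\Theta+c_2=\log n-\log\log n+c_0$. Comparing \eqref{shexp} with Theorem \ref{expansion} proves (i).

For (ii), take $\eta$ and $m$ as in \eqref{defm}, so that $r^2=r_0^2/(a\eta)$. Replace $\cS$ by $B_{\cdot/4}$, and replace the capacity of a set of times by the mean shadow of the corresponding part of the path. This functional is monotone and subadditive. The Brownian path coupled to a block is now its own rescaling. By the proof in Section \ref{sec:bounds}, it suffices to verify (A), (B) and (C).

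For $b\sim\beta m$ we have $\Theta+c_2=1/(a\eta)+\log\beta+o(1)$. So (A) follows from \eqref{shexp}.

For (B), halve $[0,b]$ as in Lemma \ref{subg}, but stop when the lengths lie in $[r^2,2r^2)$. By \eqref{shexp} and scaling, the overlap term $\chi\ge0$ of an interval of length $j$ satisfies $\|\chi\|_2\lesssim j/\log^2(j/r^2)$. The proof of Lemma \ref{subg} then bounds the exponential moments of the centered overlaps, on the scale $b/\Theta^2$. There are at most $b/r^2$ final pieces. They are independent, and the mean shadow of each is stochastically at most $C(r^2+\sup_{u\le r^2}|B_u|^2)$. Their centered sum $Y$ therefore satisfies $\E e^{uY}\le e^{Cu^2br^2}$ for $0\le u\le c/r^2$. This tends to $1$ when $u$ is of order $\Theta^2/b$. The Cauchy--Schwarz inequality gives (B).

For (C), let $U_i^V$ be the $r$-neighborhood in $V$ of the projection of block $i$, and put
\[
M_{ij}=\frac\pi4\int\mathrm{Area}(U_i^V\cap U_j^V)\,dV .
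\]
The first part of (C) is Bonferroni's inequality. Let $p(w)=\P(w\in U_1^V)$. By time reversal and the Cauchy--Schwarz inequality,
\[
\E\big[\mathrm{Area}(U_i^V\cap U_j^V)\mid z_{ij}\big]=\int_Vp(w)\,p(w-\Pi_Vz_{ij})\,dw\le\int_Vp(w)^2dw .
\]
The last integral is the mean overlap of two adjacent blocks, which is $\lesssim b/\Theta^2\lesssim b\eta^2$ by \eqref{shexp}. On $E_R$, the intersection is empty unless $|\Pi_Vz_{ij}|\le(3R+2)\sqrt b$. The set of such $V$ has measure at most $(3R+2)^2b/|z_{ij}|^2$. This proves (C).
\end{proof}

\appendix
\section{Green's Function Estimates}

Let $p_k$ be the transition probability of the walk on $\Z^4$. We take the following standard facts from \cite{LL}:
\[
G_D(x)=\frac a{4|x|^2}+O(|x|^{-4}),\qquad p_k(x)\lesssim k^{-2}e^{-c|x|^2/k},\qquad\E G_D(\cS_k)=\frac a{2k}+O(k^{-2}).
\]
The last one is the local limit theorem applied to $\sum_{j\ge k}p_j(0)$. The first implies $|\nabla G_D(x)|\lesssim|x|_+^{-3}$, where $\nabla$ denotes a nearest neighbor difference. The second implies, for $0<\alpha<4$,
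\begin{equation}\label{basic}
\E|x+\cS_k|_+^{-\alpha}\lesssim(1+k+|x|^2)^{-\alpha/2}.
\end{equation}

We also use Khas'minskii's lemma. Suppose $K\ge0$ and $\sup_x\E\sum_{k=0}^nK(x+\cS_k)\le\kappa$. By the Markov property, the $j$-th moment of the sum is at most $j!\kappa^j$. Hence
\begin{equation}\label{kac}
\P\Big(\sum_{k=0}^nK(\cS_k)>u\Big)\le2e^{-u/(2\kappa)}.
\end{equation}

\begin{lem}\label{gam}
Let $\Gamma$ be as in Section \ref{sec:exp}, and put $\psi(x)=\min\big(\ell^{-1/2}|x|_+^{-1},\,\ell^{1/2}|x|_+^{-3}\big)$. For every $u\ge1$,
\[
0\le\Gamma\lesssim\frac{\log\ell}\ell,\qquad\Gamma\lesssim\frac u\ell G_D+K_u,\qquad|\nabla\Gamma|\lesssim\ell^{-1/2}G_D,\qquad\Big|\Gamma-\frac a4K_\ell\Big|\lesssim\psi .
\]
The sum $\sum_{k\ge0}\psi(\cS_k)$ is bounded in $L^2$, uniformly in $\ell$. For $u\ge\ell$,
\[
\Big|\Gamma(x)-\frac a4K_u(x)\Big|\lesssim u^{1/4}|x|_+^{-5/2}.
\]
Finally, for $j\ge\ell$ and $w\in\Z^4$,
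\begin{equation}\label{gamavg}
\E\Gamma(w+\cS_j)=\frac a{2j}+O\big((|w|+\sqrt\ell)\,j^{-3/2}\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\Gamma=\sum_k\P(\vartheta\le k)p_k$, that is, $\Gamma(x)=\E G_D(x+\cS_\vartheta)$. By \eqref{basic},
\[
\Gamma(x)\lesssim\E(\vartheta+|x|_+^2)^{-1},\qquad|\nabla\Gamma(x)|\lesssim\E(\vartheta+|x|_+^2)^{-3/2}.
\]
The first three bounds follow from $\E\vartheta^{-1}\lesssim\log\ell/\ell$, from $\P(\vartheta\le u)\le u/\ell$, and from $\E\vartheta^{-1/2}\lesssim\ell^{-1/2}$, respectively.

The last of these also gives $\Gamma(x)\lesssim\ell^{-1/2}|x|_+^{-1}$. This proves the fourth bound for $|x|\le\sqrt\ell$. For $|x|>\sqrt\ell$, we have
\[
G'(x)\lesssim\sum_{k\ge1}(\ell/k)^{1/2}p_k(x)\lesssim\ell^{1/2}|x|^{-3},\qquad\Big|G_D(x)-\frac a4K_\ell(x)\Big|\lesssim\ell|x|^{-4},
\]
which proves it there.

By \eqref{basic}, $\sup_x\E\sum_k\psi(x+\cS_k)\lesssim1$, so \eqref{kac} gives the $L^2$ bound. For $u\ge\ell$, both $\psi$ and $|K_\ell-K_u|$ are at most $u^{1/4}|x|_+^{-5/2}$, which gives the comparison with $K_u$.

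Finally, \eqref{basic} and the gradient bound on $G_D$ give $|\E G_D(w+\cS_j)-\E G_D(\cS_j)|\lesssim|w|j^{-3/2}$. Also $\E G'(w+\cS_j)\lesssim\ell j^{-2}$. This proves \eqref{gamavg}.
\end{proof}

\begin{lem}\label{varlem}
If $|\Phi(x)|\le|x|_+^{-5/2}$ on $\Z^4$, then $\Var\sum_{i,j=1}^n\Phi(\cS_i-\cS_j)\lesssim n^{3/2}$. If $\Phi$ is bounded on $\R^4$ and $|\Phi(x)|\le|x|^{-5/2}$, then $\Var\int_0^1\int_0^1\Phi(\omega_s-\omega_u)\,ds\,du\le C$, for an absolute constant $C$. In particular the limit that defines $\zeta$ exists.
\end{lem}

\begin{proof}
Let $\cS'$ be an independent walk. We first show that $\Sigma_b=\sum_{i,i'=0}^b|\cS_i-\cS'_{i'}|_+^{-5/2}$ satisfies $\E\Sigma_b^2\lesssim b^{3/2}$.

Consider a product of two terms of $\Sigma_b$. Let $i$ and $i'$ be the earlier times on the two walks, and put $Z=\cS_i-\cS'_{i'}$. Let $Y$ and $Y'$ be the increments up to the later times, over $u$ and $u'$ steps. There are two possible forms for the product.

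The first is $|Z|_+^{-5/2}|Z+Y-Y'|_+^{-5/2}$. By \eqref{basic}, its mean is $\lesssim(1+i+i')^{-5/4}(1+u+u')^{-5/4}$, and the sum over all four indices is $\lesssim b^{3/2}$.

The second is $|Z+Y|_+^{-5/2}|Z-Y'|_+^{-5/2}$. Given $Z$, its mean summed over $u$ and $u'$ is $\lesssim|Z|_+^{-1}$. Since $\E|Z|_+^{-1}\lesssim(1+i+i')^{-1/2}$, the sum over $i$ and $i'$ is again $\lesssim b^{3/2}$.

Now split $(0,n]$ dyadically, and group the pairs $i\ne j$ by the generation at which they are separated. Generation $k$ contributes at most $2^k$ independent terms, each with second moment $\lesssim(n2^{-k})^{3/2}$. The standard deviation of the whole sum is therefore
\[
\lesssim\sum_k2^{k/2}(n2^{-k})^{3/4}\lesssim n^{3/4}.
\]

The same computation applies to Brownian motion, using $\E|x+\omega_s|^{-\alpha}\lesssim(s+|x|^2)^{-\alpha/2}$. There the diagonal squares vanish in the limit because $\Phi$ is bounded. Finally, $|K_\eps-K_{\eps'}|\le\eps^{1/4}|x|^{-5/2}$ for $\eps'\le\eps$, so the approximations of $\zeta$ form a Cauchy family in $L^2$.
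\end{proof}

\end{document}
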